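\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}

\title{Automorphisms of even order in binary self-dual codes:\\
an elementary proof of the projectivity criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $g$ be an automorphism of order $2k$ of a binary self-dual code $C$,
and assume that $h=g^k$ moves every coordinate. For $k$ an odd prime,
Borello and Willems showed that $C$ is projective over
$\F_2\langle g\rangle$ exactly when the subcode fixed by $h$ has a
self-dual projection.

We give a short proof which needs no representation theory of groups and
works for every $k$. It combines the rational canonical form of $g$ with
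one identity between greatest common divisors.

The same identity yields their lower bound for the dimension of the fixed
subcode. As an application, automorphisms of order $38$ of a self-dual
$[120,60,24]$ code are excluded without tables of codes.
\end{abstract}

\section{Introduction}

A binary self-dual $[24m,12m,4m+4]$ code is called extremal. Examples are
known only in lengths $24$ and $48$, and much of the work on larger lengths
consists in ruling out automorphisms. For an involution $h$ without fixed
points, the basic object is the code $\pi(C(h))$ of half the length,
obtained from the codewords fixed by $h$ by keeping one coordinate of each
transposition.

Bouyuklieva \cite{B00} determined the dual of this code. Nebe
\cite[Theorem~3.1]{N} proved that in length $72$ it is self-dual and that
$C$ is free over $\F_2\langle h\rangle$. Borello and Willems
\cite[Theorem~1]{BW} then showed, for any self-dual code $C$ and any
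automorphism $g$ of order $2p$ with $g^p=h$ and $p$ an odd prime, that
$\pi(C(h))$ is self-dual precisely when $C$ is projective over
$\F_2\langle g\rangle$. For a survey see \cite{Bo}, and for later uses of
this connection see \cite{BK,BN}.

The proof in \cite{BW}, which is the simplest one known to us, has three
ingredients. The first is the theorem of modular representation theory that
projectivity can be tested on a Sylow $2$-subgroup. The second is the
decomposition of $C$ into indecomposable $\F_2\langle h\rangle$-modules,
followed by a count of the dimension of the socle, as in \cite{N}. The third
is Bouyuklieva's theorem.

In Section~\ref{sec:even} we prove the criterion directly over
$\F_2\langle g\rangle$, with no passage to a subgroup and no dimension
count. Beyond the Chinese remainder theorem, the only result used is the
rational canonical form of a matrix. The order of $g$ may be any even
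number. We then obtain the dimension bound \cite[Corollary~2]{BW} from the
same computation, and in Section~\ref{sec:120} we apply it to length $120$.

\section{Preliminaries}

Codes are binary and linear, $K=\F_2$, and permutations act on the right.
For $h\in\Aut(C)$ we put $C(h)=\{c\in C\mid ch=c\}$. A module over a ring
$A$ is \emph{projective} if it is a direct summand of a direct sum of copies
of $A$.

Let $g\in\Aut(C)$ have order $2k$. We view $C$ as a $K[X]$-module on which
$X$ acts as $g$, and we put
$$f=X^k+1.$$
Since $X^{2k}-1=f^2$ in characteristic $2$, the group algebra is
$$K\langle g\rangle=K[X]/(f^2).$$
The rational canonical form \cite[Chap.~XIV, \S2]{L} provides monic
polynomials $d_1,\ldots,d_r$, whose product is the characteristic polynomial
of $g$ on $C$, such that
\begin{equation}\label{eq:rcf}
C\cong K[X]/(d_1)\oplus\cdots\oplus K[X]/(d_r)
\end{equation}
as $K[X]$-modules. Each $d_i$ divides $f^2$, because $f^2$ annihilates $C$.
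Finally, whenever $f^2=dd'$, we have
\begin{equation}\label{eq:gcd}
\gcd(d,f)^2=\gcd(d^2,f^2)=d\cdot\gcd(d,d').
\end{equation}

\section{Automorphisms of even order in self-dual codes}\label{sec:even}

In this section $C=C^\perp\le K^n$, the automorphism $g$ has order $2k$ with
$k\ge1$, and $h=g^k$ has no fixed points. We number the coordinates so that
$h=(1,2)(3,4)\cdots(n-1,n)$. For $u\in K^{n/2}$ put
$$\hat u=(u_1,u_1,u_2,u_2,\ldots,u_{n/2},u_{n/2}).$$
The vectors $\hat u$ are exactly those fixed by $h$, and the projection
$\pi$ is the injective linear map $\hat u\mapsto u$. Note that $f$ acts as
$1+h$. So $C(h)$ is the kernel of $f$ on $C$, and it contains $Cf$.

The case where $k$ is an odd prime in the following statement is
\cite[Theorem~1]{BW}.

\begin{teo}\label{main}
The following are equivalent.
\begin{itemize}
\item[\rm a)] $\pi(C(h))$ is a self-dual code.
\item[\rm b)] $C(h)=Cf$.
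\item[\rm c)] $C$ is projective over $K\langle g\rangle$.
\end{itemize}
\end{teo}

\begin{proof}
a) $\Leftrightarrow$ b). For $u\in K^{n/2}$ and $c\in C$ we have
$$\hat u\cdot c=\sum_i u_i(c_{2i-1}+c_{2i})=u\cdot\pi(cf).$$
Thus $\hat u$ lies in $C=C^\perp$ if and only if $u$ is orthogonal to
$\pi(Cf)$. Hence $\pi(C(h))$ and $\pi(Cf)$ are dual to each other. As $\pi$
is injective, a) and b) are equivalent.

\smallskip
Condition b) says that the module $C$ has the property
\begin{equation}\tag{$*$}
\text{every element annihilated by $f$ is a multiple of $f$.}
\end{equation}
A direct sum has this property if and only if all its summands do.

\smallskip
c) $\Rightarrow$ b). The module $K[X]/(f^2)$ satisfies $(*)$, since
$f^2\mid af$ implies $f\mid a$. So does every projective module, by the
preceding observation.

\smallskip
b) $\Rightarrow$ c). Take a summand $K[X]/(d)$ in \eqref{eq:rcf}, and write
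$f^2=dd'$ and $e=\gcd(d,f)$. The class of $d/e$ is annihilated by $f$. By
$(*)$ we get $d/e\in(f,d)=(e)$, that is, $e^2\mid d$. Now \eqref{eq:gcd}
forces $\gcd(d,d')=1$, and the Chinese remainder theorem gives
$$K\langle g\rangle=K[X]/(dd')\cong K[X]/(d)\oplus K[X]/(d').$$
Hence every summand in \eqref{eq:rcf} is projective, and so is $C$.
\end{proof}

\begin{remark}
The duality in the first step is Bouyuklieva's \cite[Theorem~1]{B00}; we
have included its short verification. Coprimality of complementary divisors
of $X^{2k}-1$ is a familiar condition in the theory of cyclic codes, see for
instance \cite{YM}. The statement for arbitrary $k$ could also be deduced
from known results, by adding to the three ingredients of \cite{BW} the
freeness test for cyclic $2$-groups in \cite[Corollary~2.2]{N}. Our
contribution is the argument by means of \eqref{eq:gcd}, which makes both
that test and the Sylow reduction unnecessary.
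\end{remark}

The proof of the theorem is complete, and we turn to a second use of
\eqref{eq:gcd}. Let $k=p$ be an odd prime, and let $s(p)$ be the order of
$2$ modulo $p$. Since $h$ has no fixed points, $g$ consists of $x$ cycles of
length $2p$ and $w$ cycles of length $2$, where $n=2px+2w$. If $4\mid n$,
then $x\equiv w\bmod 2$, so the next result contains
\cite[Corollary~2]{BW}. There it is derived from the multiplicities of all
indecomposable summands of $C$. Here the characteristic polynomial suffices.

\begin{prop}\label{bound}
If $s(p)$ is even and $x$ is odd, then
$$\dim C(h)\ge\frac n4+\frac{p-1}2.$$
In particular, $C$ is not projective over $K\langle g\rangle$.
\end{prop}

\begin{proof}
With the $d_i$ from \eqref{eq:rcf}, put $e_i=\gcd(d_i,f)$,
$E=\prod e_i$ and $\chi=\prod d_i$. The kernel of $f$ on $K[X]/(d_i)$ is
$(d_i/e_i)/(d_i)$, which has dimension $\deg e_i$. Therefore
$\deg E=\dim C(h)$. By \eqref{eq:gcd}, the quotient $E^2/\chi$ is a
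polynomial, and its degree is $2\dim C(h)-n/2$.

The inner product is $g$-invariant and identifies $K^n/C$ with the dual
space of $C$. So the eigenvalues of $g$ on $K^n/C$, counted with
multiplicity, are the inverses of the roots of $\chi$. These roots are
$p$-th roots of unity. Write $s(p)=2t$. Then $2^t\equiv-1\bmod p$, so every
$p$-th root of unity $\zeta$ is conjugate over $K$ to
$\zeta^{2^t}=\zeta^{-1}$. It follows that $\chi$ is also the characteristic
polynomial of $g$ on $K^n/C$. Comparing with the characteristic polynomial
on $K^n$ gives
$$\chi^2=(X^{2p}+1)^x(X^2+1)^w,\qquad\text{hence}\qquad
\chi=(X^p+1)^x(X+1)^w.$$
Each of the $p-1$ primitive $p$-th roots of unity thus has odd multiplicity
in $\chi$. It has even multiplicity in $E^2$, so it is a root of $E^2/\chi$.
We conclude that $2\dim C(h)-n/2\ge p-1$. The last assertion follows from
Theorem~\ref{main}, as a self-dual code of length $n/2$ has dimension $n/4$.
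\end{proof}

\section{Application to extremal codes of length $120$}\label{sec:120}

Let $C$ now be a self-dual $[120,60,24]$ code. We use the same two facts
about cycle structures as \cite{BW}.
\begin{itemize}
\item An involution in $\Aut(C)$ has $0$ or $24$ fixed points \cite{B02}.
\item An element of order $19$ in $\Aut(C)$ has six cycles of length $19$
and six fixed points \cite{BDW}.
\end{itemize}
The following result is due to Borello and Willems, who finish its proof
with Grassl's tables. The sphere packing bound is enough.

\begin{prop}
No automorphism of $C$ has order $38$.
\end{prop}

\begin{proof}
Suppose that $g$ has order $38$, with $x,\beta,w,\delta$ cycles of lengths
$38,19,2,1$ respectively. The cycle structure of $g^2$ gives
$2x+\beta=2w+\delta=6$. The involution $h=g^{19}$ has $19\beta+\delta$ fixed
points. Since $\beta$ is even and $\delta\le6$, this number is not $24$.
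So it is $0$, and $x=w=3$.

As $2^9\equiv-1\bmod19$, the order $s(19)$ is even. By
Proposition~\ref{bound}, the code $\pi(C(h))$ of length $60$ has dimension
at least $39$. Its minimum distance is at least $12$, so the balls of radius
$5$ around its words are disjoint. This requires
$\binom{60}{5}\le2^{21}=2097152$, whereas $\binom{60}{5}=5461512$.
\end{proof}

\begin{remark}
The other application in \cite{BW}, the exclusion of order $58$, ends with
an exhaustive computer search, which we do not replace. That result is now
contained in the theorem of de la Cruz, Kiermaier and Wassermann \cite{CKW}
that $C$ has no automorphism of order $29$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BK}
J.-H. Baek and J.-L. Kim, \emph{The automorphism group of a self-dual
$[72,36,16]$ code has order at most $2$}, arXiv:2612.10610 (2026).

\bibitem{Bo}
M. Borello, \emph{On the automorphism groups of binary linear codes},
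arXiv:1311.3868 (2013).

\bibitem{BN}
M. Borello and G. Nebe, \emph{On involutions in extremal self-dual codes and
the dual distance of semi self-dual codes}, Finite Fields Appl. 33 (2015),
80--89.

\bibitem{BW}
M. Borello and W. Willems, \emph{Automorphisms of order $2p$ in binary
self-dual extremal codes of length a multiple of $24$}, IEEE Trans. Inform.
Theory 59 (2013), 3378--3383; arXiv:1209.5071.

\bibitem{B00}
S. Bouyuklieva, \emph{A method for constructing self-dual codes with an
automorphism of order $2$}, IEEE Trans. Inform. Theory 46 (2000), 496--504.

\bibitem{B02}
S. Bouyuklieva, \emph{On the automorphisms of order $2$ with fixed points
for the extremal self-dual codes of length $24m$}, Des. Codes Cryptogr. 25
(2002), 5--13.

\bibitem{BDW}
S. Bouyuklieva, J. de la Cruz and W. Willems, \emph{On the automorphism
group of a binary self-dual $[120,60,24]$ code}, Appl. Algebra Engrg. Comm.
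Comput. 24 (2013), 201--214.

\bibitem{CKW}
J. de la Cruz, M. Kiermaier and A. Wassermann, \emph{The automorphism group
of an extremal $[120,60,24]$ code does not contain elements of order $29$},
Des. Codes Cryptogr. 78 (2016), 693--702.

\bibitem{L}
S. Lang, \emph{Algebra}, revised 3rd ed., Springer, 2002.

\bibitem{N}
G. Nebe, \emph{An extremal $[72,36,16]$ binary code has no automorphism
group containing $Z_2\times Z_4$, $Q_8$, or $Z_{10}$}, Finite Fields Appl.
18 (2012), 563--566; arXiv:1109.1680.

\bibitem{YM}
X. Yang and J. L. Massey, \emph{The condition for a cyclic code to have a
complementary dual}, Discrete Math. 126 (1994), 391--393.

\end{thebibliography}

\end{document}
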